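\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
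\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{Selmer groups of elliptic curves and modular symbols at an arbitrary prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Kurihara's structure formula describes the $p$-primary Selmer group of an elliptic curve $E/\Q$ by certain sums $\tilde\delta_m$ of modular symbols. It is known when $p$ is odd, the Galois image contains $\mathrm{SL}_2(\Z_p)$, and the $\tilde\delta_m$ do not all vanish. We show that, with a suitable normalization of the $\tilde\delta_m$, it holds for every $E$ without complex multiplication and every $p\ge7$. Nothing is assumed about the Galois image, the reduction at $p$ or the main conjecture. For $p=2,3,5$ we prove the formula for the corank, give a necessary and sufficient condition for the full formula, and give a counterexample at each of the three primes (see Theorem \ref{A}).

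\section{Introduction}

\subsection{The structure formula}

Throughout, $E/\Q$ is an elliptic curve of conductor $N_E$ without complex multiplication, and $p$ is any prime. Put $T=T_p(E)$, $V=T\otimes\Q_p$ and $W=E[p^\infty]$. The image $G$ of $G_\Q$ in $\mathrm{Aut}(T)$ is open by Serre \cite{Se}. We write $\Sel=\Sel(E/\Q,W)$ for the classical Selmer group, $\Sel_{\rm div}$ for its maximal divisible subgroup, and $r$ for its corank.

Let $f=\sum a_ne^{2\pi inz}$ be the newform of $E$ and $\Omega_E^+$ the real period. For $x\in\Q$ put $[x]^+=\mathrm{Re}(2\pi i\int_{i\infty}^xf(z)dz)/\Omega_E^+$. These are rational numbers with bounded denominators. For each prime $\ell$, fix a primitive root $\eta_\ell$, and let $\log_\ell(a)\in\{0,\dots,\ell-2\}$ be the discrete logarithm. For a squarefree integer $m$, with $\epsilon(m)$ prime factors, put
\[
\tilde\delta_m=\sum_{a\in(\Z/m)^\times}\Big[\frac am\Big]^+\prod_{\ell\mid m}\log_\ell(a).
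\]
The structure formula consists of the two assertions
\begin{gather}
r=\min\{i\mid n_i<\infty\},\label{rk}\\
\Sel^\vee\simeq\Z_p^{\oplus r}\oplus\bigoplus_{j\ge0}\big(\Z/p^{(n_{r+2j}-n_{r+2j+2})/2}\big)^{\oplus2}.\label{str}
\end{gather}
In the classical setting, $n_i$ is the least valuation of $\tilde\delta_m$ as $m$ runs over products of at most $i$ Kolyvagin primes of large level.

Kurihara \cite{Ku1} proved this formula from the main conjecture and the non-degeneracy of the $p$-adic height. He assumed that $p$ is odd, good ordinary, non-anomalous and prime to the Tamagawa factor, that $G=\mathrm{GL}_2(\Z_p)$, and that $\mu=0$. In \cite{Ku2} he worked without the two conjectures. He showed that if $\tilde\delta_m$ is a unit, then reduction at the primes dividing $m$ is injective on $\Sel(E/\Q,E[p^N])$, and for suitable $m$ he obtained a relation matrix of size $\epsilon(m)$. He conjectured that such an $m$ exists, and that for $N=1$ a minimal one gives a bijection.

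Sakamoto \cite{Sa} and C.-H.~Kim \cite{Ki1} proved the second conjecture. Following \cite{KKS}, they also showed that the first is equivalent to the main conjecture. Kim \cite{Ki1,Ki2} proved (\ref{rk}) and (\ref{str}) for any reduction type, provided that $p$ is odd, $G\supset\mathrm{SL}_2(\Z_p)$, and the $\tilde\delta_m$ do not all vanish. For surjective representations and under the main conjecture, Castella and Sano \cite{CS} computed $\lim n_i$ for $p>3$, and Kurihara and Sakamoto \cite{KS} showed that the divisors of a single $m$ determine $\Sel$. Kato's Euler system has also been studied at good Eisenstein primes in \cite{BCGS} and at $p=2$ in \cite{BT}, where non-vanishing theorems and bounds for Selmer groups are obtained.

\subsection{Main results}

Two normalizations are needed in general. The first concerns the Galois image. Isogenous curves have proportional modular symbols, but their Selmer groups may differ, so the formula has to involve the lattice $T$. For a prime $\ell\nmid pN_E$, let $t(\ell)$ be the largest $t$ such that $E[p^t]\subset E(\F_\ell)$, and put $t(m)=\sum_{\ell\mid m}t(\ell)$. Fix $t_0\ge0$ such that $G$ contains all automorphisms congruent to $1$ modulo $p^{t_0}$. Define
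\[
\cP^{(N)}=\{\ell\nmid pN_E\mid \ell\equiv1,\ a_\ell\equiv2\ (\mathrm{mod}\ p^N),\ t(\ell)\le t_0\},
\]
and let $\cN^{(N)}$ be the set of squarefree products of primes in $\cP^{(N)}$, including $1$. We replace $\tilde\delta_m$ by $p^{-t(m)}\tilde\delta_m$. If $G=\mathrm{GL}_2(\Z_p)$, we may take $t_0=0$. Then $t(m)=0$, and $\cP^{(N)}$ is the set $\cP_1^{(N)}$ of \cite{Ku2}.

The second normalization cancels a possible common zero in the cyclotomic direction. Let $\Q_\infty=\bigcup\Q_n$ be the cyclotomic $\Z_p$-extension, $\gamma$ a generator of $\Gamma=\Gal(\Q_\infty/\Q)$, $\Lambda=\Z_p[[\Gamma]]$, and $\varpi=\gamma-1$. For a character $\psi$ of $\Gamma$ of finite order and conductor $q$, put
\[
\tilde\delta_m(\psi)=\sum_{a\in(\Z/mq)^\times}\Big[\frac a{mq}\Big]^+\psi(a)\prod_{\ell\mid m}\log_\ell(a)\in\Q_p(\psi).
\]
Let $\Delta_i$ be the set of functions of $\psi$ which are pointwise limits of sequences $p^{-t(m_j)}\tilde\delta_{m_j}(\psi)$, with $m_j\in\cN^{(j)}$ and $\epsilon(m_j)=i$. An element $\lambda\in\Lambda$ acts on functions by multiplication by $\psi(\lambda)$. Let $\Theta$ be the $\Lambda[1/p]$-module generated by the functions in all the $\Delta_i$, restricted to $\psi\ne1$.

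Let $w$ be the root number of $E$. For $i\geq0$ with $(-1)^i=w$, let $\Theta_i$ be the $\Z_p$-submodule of $\Theta/\varpi\Theta$ generated by $\Delta_i,\Delta_{i-2},\dots$, and put $\Theta_\infty=\bigcup\Theta_i$.

Finally, let $I\subset\Sel$ be the group of Selmer classes which lie in $H^1(G,W)$ and restrict to zero on every subgroup of $G$ generated by one unipotent element. It is finite, since $H^1(G,W)$ is killed by $\lambda-1$ for each scalar $\lambda\in G$.

\begin{Theorem}\label{A}
Let $E/\Q$ be any elliptic curve without complex multiplication, and $p$ any prime. Then $\Theta_\infty$ is free of rank one over $\Z_p$. Define $n_i\in\Z_{\ge0}\cup\{\infty\}$ by $\Theta_i=p^{n_i}\Theta_\infty$.\\
{\rm (1)} The formula {\rm (\ref{rk})} holds.\\
{\rm (2)} The formula {\rm (\ref{str})} holds if and only if $I\subset\Sel_{\rm div}$. In every case its right hand side is a quotient of $(\Sel/I)^\vee$ by a subgroup of order at most $\#I$.\\
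{\rm (3)} If $p\ge7$, then $I=0$, so {\rm (\ref{str})} holds. We also have $I=0$ if $p=5$ and $E(\Q)[5]=0$, if $p=3$ and $E[3]$ has no trivial composition factor, or if $G\supset\mathrm{SL}_2(\Z_p)$.\\
{\rm (4)} For each of $p=2,3,5$ there is a curve for which {\rm (\ref{str})} is false.
\end{Theorem}

The main conjecture predicts that the second normalization changes nothing. Put
\[
\nu_i=\lim_{N\to\infty}\min\{\ord_p\tilde\delta_m-t(m)\mid m\in\cN^{(N)},\ \epsilon(m)\le i\},\qquad\nu_\infty=\inf_i\nu_i.
\]

\begin{Theorem}\label{B}
Some $\nu_i$ is finite if and only if Kato's main conjecture {\rm (\cite{Ka} Conjecture 12.10)} holds at the prime ideal $(\varpi)$. In that case $\nu_\infty\in\Z$, and $n_i=\nu_i-\nu_\infty$ whenever $(-1)^i=w$.
\end{Theorem}

For good ordinary $p\ge5$, Mazur's main conjecture is known in $\Lambda[1/p]$ if $E[p]$ is irreducible \cite{BCS}, and also if $E[p]$ is reducible and $p\nmid\#E(\F_p)$ \cite{CGS}. It implies Kato's conjecture at $(\varpi)$ by \cite{Ka} \S17.13. These results are used only for the following consequence.

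\begin{Corollary}
Let $p\ge5$ be a good ordinary prime such that $E[p]$ is irreducible or $p\nmid\#E(\F_p)$. Then {\rm (\ref{rk})} and {\rm (\ref{str})} hold with $\nu_i$ in place of $n_i$.
\end{Corollary}

The next theorem extends the injectivity theorem and the second conjecture of \cite{Ku2}, and the finite determination of \cite{KS}. Put $e(m)=\ord_p\tilde\delta_m-t(m)-\nu_\infty$.

\begin{Theorem}\label{C}
Suppose that $I=0$ and that some $\nu_i$ is finite. For each $a\ge0$ there is $N$ such that the following hold for all $m\in\cN^{(N)}$ with $\epsilon(m)=a$ and $e(m)=0$.\\
{\rm (1)} The image of $E(\Q)_{\rm tors}$ is the kernel of
\[
s_m:\Sel(E/\Q,E[p])\longrightarrow\bigoplus_{\ell\mid m}\big(E(\F_\ell)/E[p^{t(\ell)}]\big)\otimes\Z/p\simeq\F_p^{\oplus a}.
\]
{\rm (2)} $\Sel^\vee$ has an alternating relation matrix of size $a$. For $r\le i\le a$ with $i\equiv r\pmod2$, we have $n_i=\min\{e(d)\mid d\text{ divides }m,\ \epsilon(d)=i\}$.\\
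{\rm (3)} $s_m$ is surjective if and only if $e(d)>0$ for all proper divisors $d$ of $m$.
\end{Theorem}

\begin{Remark}\rm
We prove no new case of the main conjecture, and we do not compute $\nu_\infty$. The integer $N$ in Theorem \ref{C} comes from a compactness argument and is not explicit.
\end{Remark}

We use the ultraprimes of Sweeting \cite{Sw}, which were applied to other Euler systems in \cite{LZ,An}. They allow us to carry out the core vertex argument of Mazur and Rubin \cite{MR} on $V$, which is always irreducible, while global duality keeps exact track of the lattices. The derivative construction in \S\ref{der} is a version on cocycles of those in \cite{Ru} Chapter 4 and \cite{MR} Appendix A. The comparison with modular symbols follows \cite{KKS,Ki1}, and uses a modification of modular elements as in \cite{Ku2} \S2.1. The idea of describing a Selmer group by two isotropic lattices, used in \S\ref{mat}, comes from \cite{BKLPR}. The groups $H^1(\Gal(\Q(E[p^n])/\Q),E[p^n])$ are studied in \cite{LW}.

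\section{Selmer groups at ultraprimes}

\subsection{Definitions}

Fix a non-principal ultrafilter on the positive integers. The words ``almost all $j$'' refer to it. In this paper an {\it ultraprime} is a sequence $\fl=(\ell_j)$ of primes such that, for every $N$, we have $\ell_j\in\cP^{(N)}$ for almost all $j$. Two sequences which agree for almost all $j$ are identified. Let $\cN$ be the set of finite squarefree products $\fm=(m_j)$ of ultraprimes.

Let $\Sigma$ consist of $\infty$ and the primes dividing $pN_E$. Let $G_{\Sigma,m}$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$ and $m$. For a finite $p$-primary $G_{\Sigma,1}$-module $M$ and $i\le2$, define $H^i(\fm,M)$ and $H^i(\fl,M)$ as the ultraproducts of the groups $H^i(G_{\Sigma,m_j},M)$ and $H^i(\Q_{\ell_j},M)$. These groups have bounded orders, so the ultraproducts are finite. For compact and discrete modules we take inverse and direct limits, and for $V$ we tensor the groups for $T$ with $\Q_p$.

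All these operations are exact here. Hence long exact sequences, local duality and Poitou--Tate duality carry over (cf.\ \cite{Sw} \S2). We write $H^1(p,M)=H^1(\Q_p,M)$ and $\bT=T\otimes\Lambda$. The Galois group acts on group rings by the inverse of the tautological character. By Nakayama's lemma, $H^1(\fm,T)$ and $H^1(\fm,\bT)$ are finitely generated over $\Z_p$ and $\Lambda$.

For each $\ell$, fix a decomposition group. In it choose a Frobenius element $\Fr_\ell$ which is trivial on $\Q(\mu_\ell)$, and an inertia element $\iota_\ell$ which induces $\sigma_{\eta_\ell}^{-1}$ on $\Q(\mu_\ell)$. Here $\sigma_a$ raises roots of unity to the $a$-th power. If $M$ is unramified at $\ell$ and killed by $\ell-1$, then $c\mapsto(c(\Fr_\ell),c(\iota_\ell))$ gives
\[
H^1(\Q_\ell,M)\simeq M/(\Fr_\ell-1)M\oplus M^{\Fr_\ell=1}.
\]
For an ultraprime $\fl$, the $\Fr_{\ell_j}$ converge along the ultrafilter to $1$ in $\Gamma$, and to a unipotent element $\tau\ne1$ in $G$. Let $t(\fl)$ be the value of $t(\ell_j)$ for almost all $j$, and put $t(\fm)=\sum_{\fl\mid\fm}t(\fl)$. Choose a basis of $T$ with
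\[
\tau e_1=e_1,\qquad\tau e_2=e_2+p^{t(\fl)}e_1.
\]
Then $H^1(\fl,T)=T/(\tau-1)T\oplus\Z_pe_1$, and $H^1(\fl,\bT)=H^1(\fl,T)\otimes\Lambda$. Let $\phi_\fl$ be the $e_2$-coordinate on the first summand and $\partial_\fl$ the $e_1$-coordinate on the second. They identify $H^1(\fl,T)/{\rm tors}$ with $\Z_p^2$.

The Tate pairing on this lattice is symmetric and perfect. The unramified line $\partial_\fl=0$ is isotropic. So is the transverse line $\phi_\fl=0$, since it is represented by cocycles with values in $\Z_pe_1$. Therefore
\begin{equation}\label{pair}
\langle x,y\rangle_\fl=u_\fl\big(\phi_\fl(x)\partial_\fl(y)+\partial_\fl(x)\phi_\fl(y)\big),\qquad u_\fl\in\Z_p^\times.
\end{equation}

The plane $H^1(p,V)$ also has exactly two isotropic lines. One is the Kummer line $H_f$, and we call the other $H_{\rm op}$. Fix a nonzero multiple $\partial_p$ of the dual exponential map $\exp^*$ which maps $H^1(p,T)$ onto $\Z_p$. Its kernel on $H^1(p,V)$ is $H_f$.

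\subsection{Global duality}

A {\it Selmer structure} $\cF$ of level $\fq\in\cN$ is a choice of subspaces $\cF_v\subset H^1(v,V)$ for $v=p$ and $v\mid\fq$. Let $\cF_v(T)$ be the inverse image of $\cF_v$ in $H^1(v,T)$, and $\cF_v(W)$ its image in $H^1(v,W)$. The orthogonal complements form a structure $\cF^\perp$, and $\cF_v^\perp(W)$ is the annihilator of $\cF_v(T)$.

Let $V_\cF\subset H^1(\fq,V)$ be the space of classes satisfying the conditions $\cF_v$. Let $H_\cF$ be the lattice of those which come from $H^1(\fq,T)$. Let $X_\cF$ be the Pontryagin dual of the group of classes in $H^1(\fq,W)$ which satisfy the conditions $\cF_v^\perp(W)$ and vanish at $\Sigma\setminus\{p\}$. Adding an ultraprime with the unramified condition does not change these groups. We have $\rank X_\cF=\dim V_{\cF^\perp}$.

For $\cF\subset\cF'$, global duality (\cite{MR} Theorem 2.3.4) gives an exact sequence
\begin{equation}\label{PT}
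0\to H_\cF\to H_{\cF'}\to\bigoplus_v\cF'_v(T)/\cF_v(T)\to X_\cF\to X_{\cF'}\to0.
\end{equation}
Comparing $\cF$ with a self-dual structure by means of (\ref{PT}), we get
\begin{equation}\label{GW}
\dim V_\cF-\dim V_{\cF^\perp}=\sum_v(\dim\cF_v-1).
\end{equation}
Since $H^1(\Q_v,V)=0$ for $v\in\Sigma\setminus\{p\}$, the reciprocity law reads
\begin{equation}\label{rec}
\langle x,y\rangle_p+\sum_{\fl\mid\fq}\langle x,y\rangle_\fl=0\qquad(x,y\in H^1(\fq,V)).
\end{equation}

For $\fm\in\cN$ we impose the transverse condition at all $\fl\mid\fm$, and use the following notation.
\begin{itemize}
\item If $\cF_p=H_f$, we write $X(\fm)=X_\cF$. Thus $X(1)=\Sel^\vee$.
\item If $\cF_p=H^1(p,V)$, we write $H(\fm)=H_\cF$, $V(\fm)=V_\cF$ and $X_0(\fm)=X_\cF$.
\item If $\cF_p=0$, we write $V_0(\fm)=V_\cF$.
\end{itemize}
We call $\fm$ a {\it core vertex} if $V_0(\fm)=0$. By (\ref{GW}), this is equivalent to the finiteness of $X_0(\fm)$, and to $H(\fm)\simeq\Z_p$.

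\subsection{Choice of ultraprimes}

\begin{Lemma}\label{cheb}
Given finitely many nonzero classes $c\in H^1(\fq,V)$, there is an ultraprime $\fl\nmid\fq$ such that $\phi_\fl(c)\ne0$ for all of them.
\end{Lemma}

\pf We may assume that the classes come from $H^1(\fq,T)$. Modulo each $p^a$, a class has finitely many representatives in the ultraproduct of the groups of cocycles, so we can choose representatives compatibly. They define a cocycle $c:G^*\to T$, where $G^*$ is the ultrapower of $G_\Q$, acting through the limit map $G^*\to G$. It is not a coboundary in $V$, since otherwise a fixed multiple of the given class would vanish modulo every $p^a$.

Let $G^*_0=\Ker(G^*\to G)$. As $G$ contains a scalar $\ne1$, the abstract cohomology group $H^1(G,V)$ is zero. So $c$ restricts to a nonzero equivariant homomorphism on $G_0^*$. Its image spans the irreducible representation $V$.

Take $g\in G^*$ acting as $\tau=\left(\begin{smallmatrix}1&p^{t_0}\\0&1\end{smallmatrix}\right)$. For each $c$, the function $h\mapsto c(hg)=c(h)+c(g)$ from $G_0^*$ to $V/(\tau-1)V\simeq\Q_p$ is affine and non-constant. A finite product of non-constant affine functions on $\Z^n$ is not identically zero. Hence there is $hg=(g_j)$ at which none of these functions vanishes.

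Take a finite Galois extension which contains $\Q(E[p^j])$ and through which the $j$-th components of our cocycles modulo $p^a$, $a\le j$, factor. By the Chebotarev theorem, there is $\ell_j\nmid q_jpN_E$ whose Frobenius in this extension is conjugate to $g_j$. Then $\fl=(\ell_j)$ has the required property.\qed

\begin{Lemma}\label{kerI}
There is $\fq\in\cN$ such that $I$ is the kernel of $\Sel\to\bigoplus_{\fl\mid\fq}H^1(\fl,W)$. Every multiple of $\fq$ has the same property.
\end{Lemma}

\pf The classes in $I$ vanish at every ultraprime. Conversely, suppose that $s\in\Sel$ vanishes at every ultraprime. By the Chebotarev theorem, $s(g)\in(g-1)W$ whenever $g\in G_\Q$ acts as a unipotent element which is $\not\equiv1$ modulo $p^{t_0+1}$.

If $h$ acts trivially on $W$, it follows that $s(h)=s(hg)-s(g)\in(g-1)W$. Taking $g$ upper and then lower triangular, we get $s(h)=0$. So $s\in H^1(G,W)$. Every unipotent element $\neq1$ of $G$ is a power of one of the above type, so $s\in I$. Since $\Sel$ is artinian, finitely many ultraprimes suffice.\qed

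\section{Kolyvagin systems and modular symbols}

\subsection{Derivatives of Kato's Euler system}\label{der}

Let $\Q(\ell)$ be the maximal real $p$-extension of $\Q$ in $\Q(\mu_\ell)$. Let $\Q(m)$ be the compositum of the $\Q(\ell)$ for $\ell\mid m$, and put $\cG_m=\Gal(\Q(m)/\Q)$. Let $N_\ell$ be the norm element of $\cG_\ell$, and $\pi_\ell$ the projection which kills $\cG_\ell$. Put
\[
P_\ell=1-\ell^{-1}a_\ell\sigma_\ell^{-1}+\ell^{-1}\sigma_\ell^{-2}.
\]
We use the following theorem of Kato (\cite{Ka} (8.1.3), Proposition 8.12, Theorems 6.6, 9.7 and 13.6). There are integers $c_1,c_2>1$ prime to $6pN_E$, a constant $r_0\in\Q^\times$, and classes $z_K\in H^1(K,T)$ for the fields $K=\Q(m)\Q_n$ with $m$ prime to $c_1c_2pN_E$, with these properties. They are unramified outside $\Sigma$. They are compatible under corestriction as $n$ varies. For $\ell\mid m$, the corestriction of $z_K$ to $K'=\Q(m/\ell)\Q_n$ is $P_\ell z_{K'}$. Finally, $\exp^*z_K\in K$, and for every character $\chi$ of $\Gal(K/\Q)$,
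\begin{equation}\label{ERL}
\sum_\sigma\chi(\sigma)\sigma(\exp^*z_K)=r_0\,(c_1-\bar\chi(c_1))(c_2-\bar\chi(c_2))\frac{L_{mpN_E}(E,\chi,1)}{\Omega_E^+}.
\end{equation}
The subscript indicates the omitted Euler factors.

Put $R_m=\Lambda[\cG_m]$. Shapiro's lemma gives a class $z_m\in H^1(G_{\Sigma,m},T\otimes R_m)$. Choose a commutator $g_0\in G_\Q$ with $\det(g_0-1\mid T)\ne0$. After multiplying the Euler system by a fixed power of $p$, each $z_m$ is represented by a unique cocycle vanishing at $g_0$. We denote this cocycle by $z_m$ too. By uniqueness, $\pi_\ell z_m=P_\ell z_{m/\ell}$ holds as an identity of cocycles.

Suppose that $m\in\cN^{(N+2)}$ is prime to $c_1c_2$. Put $\Lambda_N=\Z/p^N[\Gal(\Q_N/\Q)]$, $S_\ell=\sigma_{\eta_\ell}-1\in\Z[\cG_\ell]$ and $S_m=\prod_{\ell\mid m}S_\ell$. Since $p^{N+1}$ divides $\#\cG_\ell$, the ring
\[
A_m=\Lambda_N[S_\ell:\ell\mid m]/(S_\ell^2:\ell\mid m)
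\]
is a quotient of $R_m$, and $N_\ell$ maps to zero in it. Let $J$ be the ideal generated by the $S_\ell$. Each $\ell\mid m$ splits in $\Q_N$, so $P_\ell$ maps to $(1-\sigma_\ell^{-1})^2\in J^2$ in $A_{m/\ell}$.

\begin{Proposition}\label{KS}
The image of $z_m$ in $T\otimes A_m$ is $S_m\kappa_m$ for a cocycle $\kappa_m$ with values in $T\otimes\Lambda_N$. For $\ell\mid m$,
\[
\kappa_m(\Fr_\ell)\in(\Fr_\ell-1)(T\otimes\Lambda_N),\qquad\kappa_m(\iota_\ell)=(1-\Fr_\ell)\kappa_{m/\ell}(\Fr_\ell).
\]
\end{Proposition}

\pf We argue by induction on $\epsilon(m)$. The ideal $J$ kills $S_{m/\ell}$ in $A_{m/\ell}$, so $\pi_\ell z_m=P_\ell z_{m/\ell}$ maps to zero there. Thus the image of $z_m$ is divisible by every $S_\ell$, and hence by $S_m$. This proves the first assertion.

Fix $\ell\mid m$, and let $d\mid m$ be a multiple of $\ell$. Put $D_\ell=\det(\Fr_\ell-1\mid T\otimes R_{d/\ell})$. Then $D_\ell\equiv P_\ell$ modulo $p^N$. Its image in $\F_p[[\Gamma]]$ is $(1-\sigma_\ell^{-1})^2\ne0$. The ring $R_{d/\ell}/p^N$ has a filtration with graded pieces $\F_p[[\Gamma]]$, so $D_\ell$ is a non-zero-divisor modulo $p^N$. In the same way $\Fr_\ell-\ell$ is injective on $T\otimes R_{d/\ell}$.

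The first cohomology of the inertia group at $\ell$ with values in $T\otimes R_d$ is $(T\otimes R_{d/\ell})(-1)$. By the above it has no Frobenius invariants. So $z_d$ agrees on inertia with the coboundary of some $y_d\in T\otimes R_d$. The inertia invariants of $T\otimes R_d$ are the multiples of $N_\ell$. Hence $y_d$ is unique modulo $N_\ell$, and
\begin{equation}\label{yd}
z_d(\iota_\ell)=S_\ell y_d,\qquad z_d(\Fr_\ell)\equiv(\Fr_\ell-1)y_d\pmod{N_\ell}.
\end{equation}
By uniqueness, $\pi_{\ell'}y_d\equiv P_{\ell'}y_{d/\ell'}$ modulo $N_\ell$ for primes $\ell'\mid d/\ell$. Since $J^2$ kills $S_{d/\ell\ell'}$ in $A_{d/\ell'}$, induction shows that the image of $y_d$ in $T\otimes A_d$ is divisible by $S_{d/\ell}$.

Write the image of $y_m$ as $S_{m/\ell}(u+S_\ell v)$ with $u,v\in T\otimes\Lambda_N$. On multiples of $S_{m/\ell}$, the element $\Fr_\ell$ acts through $T$ alone. So (\ref{yd}) gives
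\[
\kappa_m(\iota_\ell)=u,\qquad\kappa_m(\Fr_\ell)=(\Fr_\ell-1)v.
\]

It remains to compute $u$. Applying $\pi_\ell$ to (\ref{yd}) gives
\[
D_\ell\,z_{m/\ell}(\Fr_\ell)\equiv(\Fr_\ell-1)\pi_\ell y_m\pmod{p^N}.
\]
Let $Q$ be the adjugate of $\Fr_\ell-1$. Multiplying by $Q$ and cancelling $D_\ell$, we get $\pi_\ell y_m\equiv Qz_{m/\ell}(\Fr_\ell)$. On $S_{m/\ell}(T\otimes A_{m/\ell})$ the operator $Q$ is $(a_\ell-2)-(\Fr_\ell-1)=1-\Fr_\ell$. This gives the stated value of $u$.\qed

The cocycles $\kappa_m$ are compatible as $N$ varies. For $\fm\in\cN$, the $\kappa_{m_j}$ therefore define a class in $H^1(\fm,\bT)$. We multiply it by $(-1)^{\epsilon(\fm)}p^{-t(\fm)}$, and call the result $\bk_\fm\in H^1(\fm,\bT)[1/p]$. Since $(\tau-1)e_2=p^{t(\fl)}e_1$, Proposition \ref{KS} becomes
\begin{equation}\label{fs}
\phi_\fl(\bk_\fm)=0,\qquad\partial_\fl(\bk_\fm)=\phi_\fl(\bk_{\fm/\fl})\qquad(\fl\mid\fm).
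\end{equation}
This is the reason for the factor $p^{-t(m)}$.

\subsection{The relation with modular symbols}

Let $\delta_\fm(\psi)$ be the limit of $p^{-t(m_j)}\tilde\delta_{m_j}(\psi)$ along the ultrafilter. For fixed $\epsilon(m)$, these functions of $\psi$ lie in a compact metrizable space. Hence $\Delta_i=\{\delta_\fm\mid\epsilon(\fm)=i\}$.

Let $\psi$ have order $p^n$ and conductor $q$, and let $g(\psi)$ be its Gauss sum. Write $x\in H^1(p,\bT)$ as a norm compatible sequence $(x_n)$, and put
\[
\cL_\psi(x)=g(\psi)\sum_{\sigma\in\Gal(\Q_n/\Q)}\bar\psi(\sigma)\sigma(\exp^*x_n).
\]
Then $\cL_\psi(\lambda x)=\psi(\lambda)\cL_\psi(x)$ for $\lambda\in\Lambda$.

\begin{Proposition}\label{comp}
There is $C(\psi)\ne0$ such that $\cL_\psi(\loc_p\bk_\fm)=C(\psi)\delta_\fm(\psi)$ for all $\fm\in\cN$.
\end{Proposition}

\pf Take $N\ge n$, and $m$ as in Proposition \ref{KS}. Put $K_m=\Q(m)\Q_n$, and let $b_m$ be the trace of $e^{2\pi i/mq}$ to $K_m$. For $x\in H^1(K_m\otimes\Q_p,T)$ put
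\[
\cE_m(x)=\sum_{\sigma\in\Gal(K_m/\Q)}\Tr\big(\sigma(b_m)\exp^*x\big)\sigma.
\]
Then $\psi\circ\cE_1=\cL_\psi$. Up to a fixed sign, $p^2\cE_m$ is the group ring valued Tate pairing with the local point $\exp_E(p^2b_m)$. Under Shapiro's lemma this is a cup product, so it commutes with passage to quotients of the group ring.

The trace of $b_m$ to $K_{m/\ell}$ is $-\sigma_\ell^{-1}b_{m/\ell}$, so its trace to $\Q_n$ is $(-1)^{\epsilon(m)}b_1$. Proposition \ref{KS} now gives
\begin{equation}\label{c1}
p^2\cE_m(z_{K_m})\equiv(-1)^{\epsilon(m)}S_m\cdot(p^2\cE_1)(\kappa_m)\pmod{p^N,\ S_\ell^2\ (\ell\mid m)}.
\end{equation}

Let $\xi_m\in\Q_p(\psi)[\cG_m]$ be obtained from $\cE_m(z_{K_m})$ by applying $\psi$ on $\Gal(\Q_n/\Q)$. Put $\theta_m=\sum_a[a/mq]^+\psi(a)\sigma_a\in\Q_p(\psi)[\cG_m]$. We have
\[
\pi_\ell\xi_m=-\sigma_\ell P_\ell\,\xi_{m/\ell},\qquad\pi_\ell\theta_m=(a_\ell-\sigma_\ell-\sigma_\ell^{-1})\theta_{m/\ell},
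\]
the second by \cite{MT} \S1.3. The two factors are congruent modulo $\ell-1$. So the first minus the second is $\#\cG_\ell\cdot\beta_\ell$, with $\beta_\ell$ integral.

For a character $\chi$ of $\cG_m$ of conductor $m$, we have $\chi(\theta_m)=g(\chi\psi)L(E,\overline{\chi\psi},1)/\Omega_E^+$. By (\ref{ERL}), it follows that $\chi(\xi_m)=\chi(u\theta_m)$. Here $u$ is the group ring element made of $r_0$, the factors for $c_1$ and $c_2$, and the Euler factors at the primes $v\mid pN_E$ with $v\nmid q$. It is given by a formula independent of $m$, and its augmentation $C(\psi)$ is nonzero. We claim that
\[
\xi_m=u\sum_{d\mid m}\Big(\prod_{\ell\mid m/d}\beta_\ell N_\ell\Big)\theta_d.
\]
Indeed, the two sides agree at characters of conductor $m$, and they satisfy the same relations under the $\pi_\ell$. So the claim follows by induction.

Multiply by a common denominator depending only on $\psi$, and reduce modulo $p^N$ and the $S_\ell^2$. The terms with $d\ne m$ vanish. Since $a_\ell-\sigma_\ell-\sigma_\ell^{-1}$ maps into $J$, the first argument in the proof of Proposition \ref{KS} shows that $\theta_m$ becomes a multiple of $S_m$. Expanding $\sigma_a=\prod(1+S_\ell)^{\log_\ell a}$, we see that the coefficient is $\tilde\delta_m(\psi)$. So $\xi_m$ becomes $C(\psi)\tilde\delta_m(\psi)S_m$. We compare this with (\ref{c1}) and pass to the limit.\qed

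\subsection{Rigidity}

Let $O=\Lambda_{(\varpi)}$. It is a discrete valuation ring with residue field $\Q_p$. Since $H^0(\Q_p,T)=0$, the sequence $0\to\bT\stackrel{\varpi}{\to}\bT\to T\to0$ shows that $H^1(\fm,\bT)\otimes O$ and $H^1(p,\bT)\otimes O$ are free. It also shows that their reductions modulo $\varpi$ inject into $H^1(\fm,V)$ and $H^1(p,V)$.

By Rohrlich's theorem (\cite{Ka} Theorem 13.5), $L(E,\psi,1)\ne0$ for all but finitely many $\psi$. So $\bk_1$ is not $\Lambda$-torsion. Let $k\ge0$ be the largest integer such that $\varpi^k$ divides every $\bk_\fm$ over $O$, and put
\[
\kappa_\fm=\varpi^{-k}\bk_\fm\bmod\varpi\ \in V(\fm).
\]
These classes satisfy (\ref{fs}) and are not all zero.

For a core vertex $\fm$, let $\ind\kappa_\fm\in\Z\cup\{\infty\}$ be the valuation of $\kappa_\fm$ with respect to the lattice $H(\fm)$. Put $\mu(\fm)=\ind\kappa_\fm-\length X_0(\fm)$.

\begin{Lemma}\label{edge}
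Suppose that $\fm$ and $\fm'$ differ by one ultraprime $\fl$, that $\fm$ is a core vertex, and that $\loc_\fl V(\fm)\ne0$. Then $\fm'$ is a core vertex, $\loc_\fl V(\fm')\ne0$, and $\mu(\fm')=\mu(\fm)$.
\end{Lemma}

\pf Let $\cF$ be the structure defining $H(\fm)$, with the condition at $\fl$ replaced by $0$. By (\ref{PT}) we have exact sequences
\begin{gather*}
H(\fm)\to\Z_p\to X_\cF\to X_0(\fm)\to0,\\
H(\fm')\to\Z_p\to X_\cF\to X_0(\fm')\to0.
\end{gather*}
The first map is $\phi_\fl$ for the smaller of $\fm,\fm'$, and $\partial_\fl$ for the larger. The first sequence shows that $X_\cF$ is finite. The second then gives the first two assertions. By (\ref{fs}), $\kappa_\fm$ and $\kappa_{\fm'}$ have the same image $b\in\Q_p$. Both $\mu(\fm)$ and $\mu(\fm')$ equal $\ord_pb-\length X_\cF$.\qed

\begin{Theorem}\label{exact}
We have $\kappa_\fm\ne0$ if and only if $\fm$ is a core vertex. There is $\mu\in\Z$ such that, for all $\fm\in\cN$,
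\[
\ord_p\partial_p(\kappa_\fm)=\mu+\length X(\fm)\quad\text{in }\Z\cup\{\infty\}.
\]
\end{Theorem}

\pf Suppose that $\kappa_\fm\ne0$ and $0\ne c\in V_0(\fm)$. By Lemma \ref{cheb}, choose $\fl\nmid\fm$ with $\phi_\fl(\kappa_\fm)\phi_\fl(c)\ne0$. Applying (\ref{rec}) to $\kappa_{\fm\fl}$ and $c$ gives $\partial_\fl(\kappa_{\fm\fl})\phi_\fl(c)=0$. This contradicts (\ref{fs}). So $\kappa_\fm=0$ unless $\fm$ is a core vertex.

Next we show that $\mu(\fm)=\mu(\fn)$ for any two core vertices. Let $\fm\triangle\fn$ be the set of ultraprimes dividing exactly one of them. We use induction on its size. Suppose that it is not empty, and let $x$ span $V(\fm)$. If $\loc_\fl x\ne0$ for some $\fl\in\fm\triangle\fn$, Lemma \ref{edge} reduces the size by one.

Otherwise $x$ also spans $V(\fn)$. Fix $\fl\in\fm\triangle\fn$, and let $\cF$ be as in the proof of Lemma \ref{edge}. Then $x\in V_\cF$, so by (\ref{GW}) there is a nonzero $c\in V_{\cF^\perp}$. Choose $\fl'$ prime to $\fm$ and $\fn$ with $\phi_{\fl'}(x)\phi_{\fl'}(c)\ne0$. By Lemma \ref{edge}, we may replace $\fm,\fn$ by $\fm\fl',\fn\fl'$. The same lemma shows that a generator $x'$ of $V(\fm\fl')$ has $\partial_{\fl'}(x')\ne0$. Now (\ref{rec}) gives
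\[
\langle x',c\rangle_\fl=-\langle x',c\rangle_{\fl'}\ne0.
\]
So $\loc_\fl x'\ne0$, and we are in the previous case.

Let $\mu$ be the common value. It is finite because some $\kappa_\fm$ is nonzero. This proves the first assertion. For a core vertex, the formula follows from the exact sequence
\[
H(\fm)\stackrel{\partial_p}{\longrightarrow}\Z_p\longrightarrow X(\fm)\longrightarrow X_0(\fm)\longrightarrow0.
\]
For any other $\fm$, both sides are infinite.\qed

\subsection{The integer $k$}

\begin{Proposition}\label{MC}
We have $k=0$ if and only if Kato's main conjecture holds at $(\varpi)$.
\end{Proposition}

\pf Let $\bH(\fm)\subset H^1(\fm,\bT)\otimes O$ be the common kernel of the $\phi_\fl$ for $\fl\mid\fm$. Put $\bT^*=\mathrm{Hom}(\bT,\mu_{p^\infty})$. Consider the classes in $H^1(\fm,\bT^*)$ which vanish at $\Sigma$ and annihilate $\Ker\phi_\fl$ for $\fl\mid\fm$. Let $\bX(\fm)$ be the Pontryagin dual of this group, tensored with $O$.

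The groups $H^0(\Q_v,W)$ are finite for finite $v$. So the sequence $0\to W\to\bT^*\to\bT^*\to0$ gives $\bX(\fm)/\varpi\simeq X_0(\fm)\otimes\Q_p$. For the same reason, the local groups $H^2(\Q_v,\bT)$ vanish after tensoring with $O$. Thus $\bH(1)$ and $\bX(1)$ are the localizations of Kato's modules $\bH^1$ and $\bH^2$. The first has rank one and the second is torsion (\cite{Ka} Theorem 12.4).

The class $\bk_1$ is Kato's zeta element multiplied by an element which is nonzero at $\psi=1$, that is, by a unit of $O$. Hence the conjecture at $(\varpi)$ says that
\[
k(\fm)=\ord_\varpi\bk_\fm-\length_O\bX(\fm)
\]
vanishes for $\fm=1$.

Suppose that $\bH(\fm)=Ox$ has rank one, that $\bX(\fm)$ is torsion, and that $V_0(\fm)\ne0$. The reduction $\bar x\in V(\fm)$ is nonzero. Choose $\fl$ such that $\phi_\fl$ is nonzero on $\bar x$ and on $V_0(\fm)$. Then $\phi_\fl:\bH(\fm)\to O$ is bijective. So the two sequences in the proof of Lemma \ref{edge}, written for $\bT$, give
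\[
0\to\bH(\fm\fl)\stackrel{\partial_\fl}{\longrightarrow}O\to\bX(\fm)\to\bX(\fm\fl)\to0.
\]
Thus $\bH(\fm\fl)$ has rank one and $\bX(\fm\fl)$ is torsion. By (\ref{fs}), $k(\fm\fl)=k(\fm)$.

Pairing with $\bar x$ in (\ref{rec}) shows that $\partial_\fl$ vanishes on $V_0(\fm\fl)$. Hence $V_0(\fm\fl)$ is the kernel of $\phi_\fl$ on $V_0(\fm)$, and it has smaller dimension. Starting from $1$, we therefore reach a core vertex $\fm$ with $k(\fm)=k(1)$. There $\bX(\fm)=0$, and $\ord_\varpi\bk_\fm=k$ by Theorem \ref{exact}. So $k=k(1)$.\qed

\section{Relation matrices and the structure formula}

\subsection{An alternating relation matrix}\label{mat}

Let $\fq$ be as in Lemma \ref{kerI}, and put $M=\bigoplus_{\fl\mid\fq}H^1(\fl,T)/{\rm tors}$. For $\fm\mid\fq$, let $M_\fm\subset M$ be defined by $\phi_\fl=0$ for $\fl\mid\fm$ and $\partial_\fl=0$ for $\fl\nmid\fm$.

Let $\cF$ be the structure with $\cF_p=H_f$ and no condition at $\fq$. Then $X_\cF=I^\vee$ is finite, so $V_{\cF^\perp}=0$. Hence localization embeds $H_\cF$ in $M$. Its image $L$ has rank $\epsilon(\fq)$ by (\ref{GW}), and is isotropic by (\ref{rec}). By (\ref{PT}),
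\begin{equation}\label{XY}
0\to M/(L+M_\fm)\to X(\fm)\to I^\vee\to0
\end{equation}
is exact. Put $\tilde L=M\cap\Q_pL$ and $Y(\fm)=M/(\tilde L+M_\fm)$.

\begin{Proposition}\label{lat}
{\rm (1)} $X(\fm)$ and $Y(\fm)$ have the same rank. Their lengths differ by a finite constant independent of $\fm\mid\fq$. If $I=0$, they are isomorphic.\\
{\rm (2)} There is $\fn\mid\fq$ with $Y(\fn)=0$. For any such $\fn$ there is an alternating matrix $B$ over $\Z_p$, indexed by the $\fl\mid\fq$, whose principal submatrix on $\fm\triangle\fn$ is a relation matrix of $Y(\fm)$ for every $\fm\mid\fq$. In particular, $\rank X(\fm)\equiv r+\epsilon(\fm)\pmod2$.\\
{\rm (3)} For $i\equiv r\pmod2$,
\[
\min\{\length Y(\fm)\mid\fm\text{ divides }\fq,\ \epsilon(\fm)\le i\}=\ord_p\Fitt_i(Y(1)).
\]
If $i\le\epsilon(\fn)$, the minimum is attained at a divisor of $\fn$ with $i$ factors.\\
{\rm (4)} $Y(1)$ is a quotient of $(\Sel/I)^\vee$ by a subgroup of order at most $\#I$. It is isomorphic to $\Sel^\vee$ if and only if $I\subset\Sel_{\rm div}$.
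\end{Proposition}

\pf (1) An element of $V_\cF$ localizes into $M$ if and only if its image in $H^1(\fq,W)$ vanishes at all $\fl\mid\fq$, that is, lies in $I$. This image is zero exactly when the element lies in $H_\cF$. We obtain an injection
\begin{equation}\label{sat}
\tilde L/L\hookrightarrow I.
\end{equation}
If $Y(\fm)$ is finite, then $\tilde L\cap M_\fm=0$. So (\ref{XY}) gives
\[
\length X(\fm)=\length Y(\fm)+\length\tilde L/L+\length I.
\]
The other assertions are clear from (\ref{XY}) and (\ref{sat}).

(2) Let bars denote images in $M/p$, and put $U=\overline{\tilde L}\cap\overline{M_1}$. Choose $\fn$ such that the $\phi_\fl$ with $\fl\mid\fn$ form a basis of the dual space of $U$. Let $x\in\overline{\tilde L}\cap\overline{M_\fn}$. It is orthogonal to $U$, so $\partial_\fl(x)=0$ for $\fl\mid\fn$ by (\ref{pair}). Thus $x\in U$. As $\phi_\fl(x)=0$ for $\fl\mid\fn$, we get $x=0$. Counting dimensions gives $Y(\fn)=0$.

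Given such an $\fn$, put $(\xi_\fl,\xi'_\fl)=(\phi_\fl,u_\fl\partial_\fl)$ for $\fl\mid\fn$, and $(\xi_\fl,\xi'_\fl)=(\partial_\fl,u_\fl\phi_\fl)$ otherwise. Then $M_\fn$ is given by $\xi=0$, so $\tilde L$ is a graph $\xi'=B\xi$. Isotropy says that $B+{}^tB=0$. Since $\Z_p$ is torsion-free, $B$ is alternating, also for $p=2$.

The lattice $M_\fm$ is given by $\xi'_\fl=0$ on $\fm\triangle\fn$ and $\xi_\fl=0$ elsewhere. This gives the relation matrix of $Y(\fm)$. The congruence follows because an alternating matrix has even rank.

(3) The module $M/(\tilde L+M_1+M_\fm)$ is a quotient of $Y(\fm)$. It is also a quotient of $Y(1)$ by a submodule with $\epsilon(\fm)$ generators. Hence $\Fitt_0(Y(\fm))\subset\Fitt_{\epsilon(\fm)}(Y(1))$, which gives the inequality $\ge$.

If $i>\epsilon(\fn)$, both sides are zero. Otherwise write $\epsilon(\fn)-i=2s$. Let $\mathcal A$ be the principal submatrix of $B$ on $\fn$, which is a relation matrix of $Y(1)$. Its principal minors of size $2s$ generate the ideals $\Fitt_0(Y(\fd))$, where $\fd\mid\fn$ and $\epsilon(\fd)=i$. They are the squares of the principal Pfaffians of size $2s$.

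The ideal generated by these Pfaffians is invariant under $\mathcal A\mapsto g\mathcal A\,{}^tg$ for invertible $g$. So is the ideal generated by all minors of size $2s$. By such a change we can make $\mathcal A$ a sum of a zero block and blocks $\left(\begin{smallmatrix}0&p^e\\-p^e&0\end{smallmatrix}\right)$. Then the second ideal is the square of the first. Hence some principal minor of the original $\mathcal A$ generates $\Fitt_i(Y(1))$.

(4) By (\ref{XY}), $M/(L+M_1)=(\Sel/I)^\vee$. So the first assertion follows from (\ref{sat}). It implies that $\#Y(1)_{\rm tors}\le\#(\Sel/(\Sel_{\rm div}+I))$. If $I\not\subset\Sel_{\rm div}$, this is less than $\#(\Sel^\vee)_{\rm tors}$.

Suppose that $I\subset\Sel_{\rm div}$. Each element of $I$ then comes from a class in $V_\cF$ which is unramified at $\fq$. So $\tilde L\cap M_1$ maps onto $I$, and (\ref{sat}) gives $\tilde L\subset L+M_1$. Hence $Y(1)=(\Sel/I)^\vee$. This is isomorphic to $\Sel^\vee$, because $I$ is a finite subgroup of $\Sel_{\rm div}$.\qed

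In particular, some $X(\fm)$ is finite. For $\fm\in\cN$ we put
\[
e(\fm)=\length X(\fm)-\min_{\fm'\in\cN}\length X(\fm'),\qquad e_i=\min_{\epsilon(\fm)\le i}e(\fm).
\]

\subsection{Cancellation of the common zero}

Let $\cL$ send $x\in H^1(p,\bT)[1/p]$ to the function $\psi\mapsto C(\psi)^{-1}\cL_\psi(x)$ on the characters $\psi\ne1$. Let $\mathcal U=\Ker\cL$, and let $\bar{\mathcal U}$ be its image in $H^1(p,V)$.

\begin{Lemma}\label{un}
We have $\bar{\mathcal U}\subset H_f$.
\end{Lemma}

\pf Put $V^+=0$ if $E$ is potentially supersingular at $p$. Otherwise let $V^+\subset V$ be the line on which an open subgroup of inertia acts by the cyclotomic character. Put $T^-=T/(T\cap V^+)$, and let $C\subset W$ be its Cartier dual. By Coates and Greenberg (\cite{CG} Proposition 4.3), the Kummer image in $H^1(\Q_{\infty,p},W)$ is the image of $H^1(\Q_{\infty,p},C)$.

Let $x\in\mathcal U$, which we may assume integral. Then $\exp^*x_n\in\Q_p$ for every $n$, so $\varpi x_n$ lies in the Kummer image. By local duality and the theorem just quoted, the image $x^-$ of $x$ in $H^1(p,T^-\otimes\Lambda)$ is killed by $\varpi$. So $x^-$ comes from $H^0(\Q_p,T^-)$ by the connecting map. This group is zero unless $E$ has split multiplicative reduction.

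In the split case $T^-=\Z_p$, and $x_0^-\in\mathrm{Hom}(\Q_p^\times,\Z_p)$ factors through $\Gamma$. So it is a multiple of $\log_p$. It kills the Tate period $q_E$, because it lifts to $H^1(p,T)$. But $\log_pq_E\ne0$ by \cite{BDGP}. Hence $x_0^-=0$ in every case.

Thus $x_0$ comes from $H^1(\Q_p,V^+)$. The map $\exp^*$ vanishes there, since $\mathrm{Fil}^0D_{\rm dR}(V^+)=0$.\qed

\begin{Proposition}\label{line}
The images $\bar\delta_\fm\in\Theta/\varpi\Theta$, for $\epsilon(\fm)\equiv r\pmod2$, span a line over $\Q_p$. There is an isomorphism of this line with $\Q_p$ which sends each of them to $\partial_p(\kappa_\fm)$.
\end{Proposition}

\pf Let $\fm$ be a core vertex. Then $\loc_p\kappa_\fm$ is nonzero, and it is isotropic by (\ref{rec}). If it lies in $H_f$, then $\rank X(\fm)=1$. If it lies in $H_{\rm op}$, then $\rank X(\fm)=0$. By Proposition \ref{lat} (2), it therefore spans $H_{\rm op}$ if $\epsilon(\fm)\equiv r$, and $H_f$ otherwise. Core vertices exist, and both parities occur by Lemmas \ref{cheb} and \ref{edge}.

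Put $\bH_p=H^1(p,\bT)\otimes O$. By the above and Nakayama's lemma, the $\loc_p\bk_\fm$ generate $\varpi^k\bH_p$, and $\bH_p/\varpi=H^1(p,V)$. By Proposition \ref{comp}, $\Theta\otimes O$ is the image of $\varpi^k\bH_p$ in $\bH_p/(\mathcal U\otimes O)$. The latter module has no $\varpi$-torsion, since $\psi(\varpi)\ne0$ for $\psi\ne1$. Division by $\varpi^k$ thus gives an isomorphism
\[
\Theta/\varpi\Theta\simeq H^1(p,V)/\bar{\mathcal U},\qquad\bar\delta_\fm\mapsto\loc_p\kappa_\fm.
\]
For $\epsilon(\fm)\equiv r$ we have $\loc_p\kappa_\fm\in H_{\rm op}$. This line injects into the quotient by Lemma \ref{un}, and $\partial_p$ is injective on it.\qed

\subsection{Proofs of the main theorems}

\noindent Proof of Theorem \ref{A} (1), (2). We have $w=(-1)^r$ by T. and V.~Dokchitser (\cite{DD} Theorem 1.4). Proposition \ref{line} and Theorem \ref{exact} show that $\Theta_\infty\simeq\Z_p$ and that $n_i=e_i$.

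Choose $i_0$ with $e_{i_0}=0$. For each $i\le i_0$, choose an element of $\cN$ at which $e_i$ is attained, and take $\fq$ divisible by all of them. By Proposition \ref{lat} (1) and (2), $e(\fm)=\length Y(\fm)$ for $\fm\mid\fq$. By (3) of that proposition, $n_i=\ord_p\Fitt_i(Y(1))$.

The module $Y(1)$ has rank $r$ and an alternating relation matrix. So it has the form $\Z_p^{\oplus r}\oplus\bigoplus_{j\ge0}(\Z/p^{b_j})^{\oplus2}$ with $b_0\ge b_1\ge\cdots$. Then $n_i=\infty$ for $i<r$, and $n_{r+2j}=2(b_j+b_{j+1}+\cdots)$. This proves (\ref{rk}), and shows that $Y(1)$ is the right hand side of (\ref{str}). Now (2) follows from Proposition \ref{lat} (4).\qed

\noindent Proof of Theorem \ref{B}. By compactness, $\nu_i$ is the minimum of $\ord_p\delta_\fm(1)$ over $\epsilon(\fm)\le i$. Apply Proposition \ref{comp} with $\psi=1$. If $k>0$, all $\delta_\fm(1)$ vanish. If $k=0$, then $\delta_\fm(1)$ is a fixed nonzero multiple of $\partial_p(\kappa_\fm)$. In that case Theorem \ref{exact} shows that $\nu_\infty\in\Z$ and
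\begin{equation}\label{val}
\ord_p\delta_\fm(1)=\nu_\infty+e(\fm).
\end{equation}
The theorem follows from this and Proposition \ref{MC}.\qed

\noindent Proof of Theorem \ref{C}. Suppose that there is a counterexample $m_j\in\cN^{(j)}$ for every $j$, and put $\fn=(m_j)$. By (\ref{val}), $e(\fd)$ is the limit of $e(d_j)$ for each divisor $\fd=(d_j)$ of $\fn$. In particular $e(\fn)=0$. Take $\fq$ divisible by $\fn$. Since $I=0$, we have $X(\fn)=Y(\fn)=0$. We show that all three assertions hold for almost all $j$, which is a contradiction.

The Kummer map identifies the summand of the target of $s_m$ at $\ell$ with
\[
E[p]/(\Fr_\ell-1)E[p^{t(\ell)+1}].
\]
For $\fl\mid\fn$ and almost all $j$, this group is $E[p]/(E[p]\cap(\tau-1)W)$, which has order $p$. So $s_{m_j}$ kills a class exactly when its image in $\Sel$ vanishes at all $\fl\mid\fn$. Such an image lies in $X(\fn)^\vee=0$. The kernel of $\Sel(E/\Q,E[p])\to\Sel[p]$ is the image of $E(\Q)_{\rm tors}$, so (1) follows.

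Assertion (2) follows from Proposition \ref{lat} (2) and (3).

For (3), note that $e(\fd)>0$ for all proper divisors $\fd$ of $\fn$ if and only if no non-empty principal minor of $\mathcal A$ is a unit. Looking at the minors of size two, we see that this means $\mathcal A\equiv0$ modulo $p$, that is, $\dim\Sel[p]=a$. By (1), this is equivalent to the surjectivity of $s_{m_j}$.\qed

\section{The group $I$ and examples}

\subsection{Proof of Theorem \ref{A} (3)}

Let $s:G\to W$ be a cocycle representing an element of $I$. So $s(\tau)\in(\tau-1)W$ for every unipotent $\tau\in G$. Let $\bar G$ be the image of $G$ in $\mathrm{GL}_2(\F_p)$.

\medskip
\noindent I) Suppose that $G\supset\mathrm{SL}_2(\Z_p)$. After subtracting a coboundary, $s$ vanishes on $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Hence it vanishes on $\mathrm{SL}_2(\Z_p)$. This normal subgroup has no invariants in $W$, so $s=0$.

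\medskip
\noindent II) Suppose that some $g\in G$ reduces to a scalar $\ne1$. The limit of $g^{p^n}$ is the Teichm\"uller lift of this scalar, so $H^1(G,W)=0$.

This settles the case $p=3$. If $E[3]$ is irreducible, then $\bar G$ contains $\mathrm{SL}_2(\F_3)$ or is a non-abelian $2$-group. In both cases $\bar G\cap\mathrm{SL}_2(\F_3)$ has even order, so it contains $-1$. If $E[3]$ is reducible with no trivial factor, its two characters are distinct and quadratic. Some element then has both eigenvalues $-1$, and its cube is $-1$.

\medskip
\noindent III) Suppose that $p\ge5$ and that $\bar G$ has no scalar $\ne1$. Then $\bar G$ embeds in $\mathrm{PGL}_2(\F_p)$, does not contain $\mathrm{SL}_2(\F_p)$, and has a cyclic quotient of order $p-1\ge4$. By Dickson's classification (\cite{Se} \S2), it lies in a Borel subgroup or is cyclic. In the latter case it commutes with complex conjugation, so it again lies in a Borel subgroup.

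Hence $G=\Pi\rtimes D$, where $\Pi$ is pro-$p$, and $D$ has order prime to $p$ and acts on a basis $e_1,e_2$ of $T$ by characters $\chi_1,\chi_2$. The character $\alpha=\chi_1/\chi_2$ is injective, and $\det D=\mu_{p-1}$. So $\alpha$ has order $p-1$, and $1,\alpha,\alpha^{-1}$ are distinct. We number the basis so that $\chi_1\ne1$.

Let $U^+$, $U^-$ and $A$ be the groups of upper unipotent, lower unipotent and diagonal elements of $\Pi$. We claim that they generate $\Pi$ topologically.

The group $\Pi$ lies in the upper or the lower pro-$p$ Iwahori group $J_1=1+\mathfrak P$, where $\mathfrak P$ is the radical of the Iwahori order. The groups $J_n=1+\mathfrak P^n$ form a central series. For $\beta=\alpha,\alpha^{-1},1$, let $J^\beta$ be the upper unipotent, lower unipotent and diagonal subgroup of $J_1$, respectively. Then $J_n/J_{n+1}$ is the sum of its $\beta$-eigenspaces for $D$, and each is represented by elements of $J^\beta$. Fix an ordering of $D$, and put
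\[
F_\beta(x)=\prod_{d\in D}(dxd^{-1})^{1/(\beta(d)\#D)}.
\]
This map preserves $\Pi$. For $u\in J^\beta$ and $h\in J_n$, we have $F_\beta(uh)\equiv u\,h_\beta$ modulo $J_{n+1}$, where $h_\beta$ is the $\beta$-component of $h$. So for $x\in\Pi\cap J_n$, the iterates of $F_\beta$ on $x$ converge to an element of $\Pi\cap J^\beta$ congruent to $x_\beta$ modulo $J_{n+1}$. This proves the claim.

Write $W=W_1\oplus W_2$ according to the basis. We may assume that $s$ vanishes on $D$, so that $s(dgd^{-1})=ds(g)$ for $d\in D$. On $U^-\simeq\Z_p$, the cocycle $s$ is an equivariant homomorphism to $W_2$. It is zero because $\alpha^{-1}\ne\chi_2$. Similarly $s$ maps $U^+$ to $W_1$, and is zero there unless $\chi_2=1$. If $\chi_2=1$, we make it zero on $U^+$ by subtracting the coboundary of an element of $W_2$. This does not change $s$ on $D$ or $U^-$.

The group $A$ commutes with $D$ and normalizes $U^+$. So $s(A)$ lies in $C=(W^D)^{U^+}$. This is a finite cyclic subgroup of $W_2$, and it is stable under $G$. By the claim, $s(G)\subset C$. If $C\ne0$, then $C[p]$ is fixed by $G$.

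We conclude that $I=0$ if $p\ge5$ and $E(\Q)[p]=0$. By Mazur \cite{Ma}, the last condition always holds for $p\ge11$.

\medskip
\noindent IV) It remains to treat $p=7$ with $C\ne0$. No elliptic curve over $\Q$ has a rational cyclic subgroup of order $49$ (see \cite{Ke}). So $\#C=7$, the group $U^+$ is $\left(\begin{smallmatrix}1&7\Z_7\\0&1\end{smallmatrix}\right)$, and $s$ is a homomorphism $G\to C$.

Let $\tau\ne1$ be a unipotent element of $G$. If its fixed line reduces to $\F_7e_2$, then $\tau$ is conjugate under $U^+$ to an element of $U^-$. Otherwise $(\tau-1)W\cap C=0$. In both cases $s(\tau)=0$.

For $v\ne7$, a subgroup of inertia at $v$ of index prime to $7$ acts unipotently. So $s$ is unramified outside $7$, and it factors through $\Gal(\Q_1/\Q)$. The prime $2$ is inert in $\Q_1$, since $2^6\not\equiv1\pmod{49}$. Hence it suffices to show that $s$ vanishes on $G_{\Q_2}$.

The reduction of $E$ has at most five non-singular points over $\F_2$. So $C$ injects into the component group at $2$. Thus $E$ is a Tate curve over $\Q_2$, and $C$ injects into the quotient $W/\mu_{7^\infty}=\Q_7/\Z_7$, on which $G_{\Q_2}$ acts trivially. The Selmer condition says that $s$ is zero in $H^1(\Q_2,W)$. So it is zero in $\mathrm{Hom}(G_{\Q_2},\Q_7/\Z_7)$, and therefore $s=0$.\qed

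\subsection{Examples for $p=2,3,5$}

We prove Theorem \ref{A} (4). By part (2), it is enough to find curves with $\Sel$ finite and $I\ne0$. Each curve below has a prime of multiplicative reduction, so it has no complex multiplication.

In each case $P=(0,0)$ is a rational point of order $p$, and we put $E'=E/\langle P\rangle$. Let $B_v\subset\Q_v^\times/\Q_v^{\times p}$ be the image of $E(\Q_v)$ under the descent map attached to $P$. The Selmer group of $E'\to E$ consists of the elements of $\Q^\times/\Q^{\times p}$ which lie in every $B_v$. By local duality, the Selmer group of $E\to E'$ consists of the characters $\chi:G_\Q\to\Z/p$ which kill every $B_v$.

If such a $\chi$ factors through $\Gamma$, then $\chi P$ defines an element of $I$. This element is zero exactly when $\chi$ comes from $E'(\Q)[p^\infty]$ by the connecting map. To show that $\Sel$ is finite, we show that $\Sel(E'/\Q,E'[p])$ consists of the images of torsion points.

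\medskip
\noindent{\bf (1)} $p=5$. Let $E_\lambda$ be the curve $y^2+(1-\lambda)xy-\lambda y=x^3-\lambda x^2$, with discriminant $\lambda^5(\lambda^2-11\lambda-1)$. By Fisher \cite{Fi} \S2, its local images are as follows. The group $B_v$ is everything if $\ord_v\lambda\ne0$. It is trivial if $v\equiv1\pmod5$ and $\lambda^2-11\lambda-1\equiv0\pmod v$, and also if $v=5$ and $\lambda\equiv18\pmod{25}$. Otherwise it is the group of unit classes.

Take $E=E_\lambda$ with $\lambda=-7^5$. Then $\lambda^2-11\lambda-1=5^3\cdot11\cdot311\cdot661$. Since $7^4\equiv1\pmod{25}$, a character $\chi$ of order $5$ and conductor $25$ kills every $B_v$.

V\'elu's formulas give $E'\simeq E_{\lambda'}$ with $\lambda'=-7\cdot311/661$. We have $\lambda'\equiv18\pmod{25}$ and $\lambda'^2-11\lambda'-1=5^3\cdot11^5/661^2$. So the two isogeny Selmer groups of $E_{\lambda'}$ are the two kernels of the pairing between $\langle7,311,661\rangle$ and the quintic characters modulo $25\cdot11$.

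The number $7$ is a fifth power modulo $25$ but not modulo $11$, and $311$ is not a fifth power modulo $25$. So the pairing has rank two, and $\#\Sel(E'/\Q,E'[5])\le5$. Hence $\Sel$ is finite.

At $311$ the curve $E$ has type $\mathrm I_1$, while the point $(0,0)$ of $E'$ lies outside the identity component. So the character attached to a generator of the cyclic group $E'(\Q)[5^\infty]$ is ramified at $311$. As $\chi$ is unramified there, $I\ne0$.

\medskip
\noindent{\bf (2)} $p=3$. Take $E:y(y-18x+1)=x^3$, with discriminant $-3^3\cdot7\cdot31$. The descent map is given by $y$, and the equation shows that $3\mid\ord_vy$ for all $v$.

We check that $B_3=1$. Over $\Q_3$ the coordinate $x$ is never a unit, since $y^2+y\not\equiv\pm1\pmod9$. If $\ord_3x>0$, one of the two factors on the left is $\pm1$ modulo $9$. If $\ord_3x<0$, then $y^2/x^3\equiv1\pmod9$. In both cases $y$ is a cube. So a cubic character $\chi$ of conductor $9$ kills every $B_v$.

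The curve $E'$ is $y^2-12xy+279y=x^3$, with discriminant $-(3^3\cdot7\cdot31)^3$. For this curve, the Tate parametrization shows that $B_7=1$ and that $B_{31}$ is everything. At good primes $B_v$ is the group of unit classes. The group $B_3$ is everything: it contains $279$, and there is a $3$-adic point with $x=1$ and $y\equiv7\pmod9$.

Since $3$ is not a cube modulo $7$, the two isogeny Selmer groups of $E'$ have orders $3$ and $1$. So $\Sel$ is finite. The argument of (1), at the prime $31$, shows that $I\ne0$.

\medskip
\noindent{\bf (3)} $p=2$. Take $E:y^2=x(x^2+28x+1)$. The descent map is given by $x$, and $\ord_vx$ is always even. Over $\Q_2$, the coordinate $x$ is not a unit, since otherwise $x^2+28x+1\equiv2\pmod4$. So $x^2+28x+1$ is a square, and hence so is $x$. Thus the character $\chi$ of $\Q(\sqrt2)$ kills every $B_v$.

The curve $E'$ is $y^2=x(x-26)(x-30)$. It has no rational point of order $4$, and its $2$-torsion points give the square classes $1,26,30,195$. Since $2$ is not among them, $I\ne0$.

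Write $E'$ as $y^2=X(X^2+22X-104)$. The quadratic factor is $(X-4)^2$ modulo $15$, so $X$ is a square at every point over $\Q_3$ or $\Q_5$. Among the classes in $\langle-1,2,13\rangle$, this leaves only $1$ and $-26$.

The isogenous curve is $y^2=X(X^2-44X+900)$. Its quadratic factor is positive and is $(X-9)^2$ modulo $13$. This leaves the classes $1,3,10,30$. The class $3$ is excluded, because
\[
z^2=3u^4-44u^2v^2+300v^4
\]
has no solution with $u,v\in\Z_2$ coprime. Indeed, the right hand side is $3$ modulo $4$ if $u$ is odd, and $12$ modulo $16$ if $u$ is even.

Thus $\#\Sel(E'/\Q,E'[2])\le4$, and $\Sel$ is finite. This completes the proof of Theorem \ref{A}.

\end{document}
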